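\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\scal}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}
\title{Joint measurements beyond universal cloning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any $k$ observables of a $d$-level system can be measured
jointly with an efficiency given by the largest zero of a Laguerre
polynomial. For three observables with $n$ outcomes the same bound holds
in every dimension, with $n$ in place of $d$. It is then the exact
worst-case optimum whenever a real Hadamard matrix of order $n$ exists.
These results establish two infinite families of cases of a bound
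conjectured by Designolle and Farkas. We also prove that the universal
cloner is suboptimal for every set of nondegenerate observables.
\end{abstract}

\section*{Introduction}
An unknown quantum state can be copied only approximately \cite{wz}, and
the universal machines with the highest fidelity are known \cite{bh,wer}.
Measuring a different observable on each clone gives a joint measurement
on the input. D'Ariano and Sacchi \cite{ds} (see also \cite{dms}) found
that for the three components of a spin $1/2$ this scheme adds more noise
than necessary, whereas a machine adapted to two field quadratures is
ideal. Machines adapted to two spin components followed \cite{bab,fp}.
The universal cloner, however, works for all observables \cite{hstz}. One
would like to know how much better a guarantee of the same generality
can be.

The figure of merit used here is the \emph{efficiency} $\eta$, also called
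generalized incompatibility robustness. It is the largest weight with
which the ideal observables can appear in the marginals of one
measurement. Its worst-case value is known for pairs and for two-outcome
observables in unrestricted dimension \cite{dfk,des26}, and some further
qubit cases have been solved for white noise \cite{nl}. Otherwise there
are lower bounds, obtained by iterating the solution for pairs
\cite{des22} or from a hierarchy of sums of squares \cite{des26}.
Designolle and Farkas \cite{df} singled out the number
\begin{equation}
\lambda_{k,n}=\mbox{largest zero of }
\Bigl(1-\frac1n\frac{d}{dt}\Bigr)^k t^n\;,
\end{equation}
and conjectured that for $k$ observables with $n$ outcomes the hierarchy
converges to $\lambda_{k,n}/k$. This would imply
$\eta\ge\lambda_{k,n}/k$. They constructed triples with
$\eta=\lambda_{3,n}/3$, and gave numerical evidence that for $n=4$ no
triple is worse.

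Below we prove three statements, for all $k,d,n\ge2$.
\begin{itemize}
\item[i)] For every set of $k$ rank-one POVMs in dimension $d$, some joint
measurement is strictly more efficient than the optimal universal cloner.
\item[ii)] Any $k$ POVMs in dimension $d$, with any finite numbers of
outcomes, satisfy
\begin{equation}
\eta\ge\frac{\lambda_{k,d}}{k}\;.\label{main1}
\end{equation}
\item[iii)] Any three POVMs with $n$ outcomes, in any dimension, satisfy
\begin{equation}
\eta\ge\frac{\lambda_{3,n}}3=\frac13+\frac{2}{3\sqrt n}
\cos\Bigl(\frac13\arccos\frac1{\sqrt n}\Bigr)\;.\label{main2}
\end{equation}
Hence the triples of Ref.~\cite{df}, which exist for infinitely many $n$,
are maximally incompatible.
\end{itemize}

\section*{Universal cloning and joint measurement of $k$ observables}
Let $\{A_{a|x}\}_a$, $x=1,\dots,k$, be POVMs on $\mathbb C^d$ with finitely
many outcomes. A joint measurement is a POVM $\Pi(\vec a)$ with outcomes
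$\vec a=(a_1,\dots,a_k)$. It has efficiencies $\eta_x\ge0$ if its marginals
obey
\begin{equation}
\Pi_{a|x}\equiv\sum_{\vec a:\,a_x=a}\Pi(\vec a)\ \ge\ \eta_x\,A_{a|x}
\qquad\mbox{for all }a,x\;.\label{eff}
\end{equation}
The $x$th marginal is then a mixture of the ideal POVM, with weight
$\eta_x$, and of a noise POVM. We denote by $\eta$ the largest attainable
common value of the $\eta_x$.

For projective observables, $\eta$ is also the optimum over all $1\to k$
machines followed by separate measurements. Indeed, any $\Pi$ is
reproduced by measuring the $x$th observable on the $x$th output of
\begin{equation}
\varrho\ \mapsto\ \sum_{\vec a}\Tr[\varrho\,\Pi(\vec a)]\;
\bigotimes_{x=1}^k\frac{A_{a_x|x}}{\Tr A_{a_x|x}}\;.
\end{equation}

Every POVM can be split into rank-one elements, and Eq.~(\ref{eff})
survives when the outcomes are merged again. In this section and the next
we therefore take
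\begin{equation}
A_{a|x}=\proj{\varphi_{a|x}}\;,\qquad \varphi_{a|x}\neq0\;,\label{rank1}
\end{equation}
where the vectors need not be normalized.

We shall use the standard dual form of Eq.~(\ref{eff}) (see,
e.g., \cite{dfk}). Let $\mathcal D$ be the set of all families
$(\Pi_{a|x}-N_{a|x})_{a,x}$, with $\Pi$ a POVM and $N_{a|x}\ge0$. It is
closed and convex, and the efficiencies $\eta_x$ are attainable exactly
when $(\eta_xA_{a|x})\in\mathcal D$. A linear functional
$D\mapsto\sum_{a,x}\Tr[X_{a|x}D_{a|x}]$ is bounded above on $\mathcal D$
only if all $X_{a|x}\ge0$. In that case the duality theorem of quantum
detection \cite{ykl} gives its maximum as
\begin{equation}
\max_\Pi\sum_{a,x}\Tr[X_{a|x}\Pi_{a|x}]
=\min\Bigl\{\Tr Z:\ Z\ge\sum_xX_{a_x|x}\ \mbox{ for all }\vec a\Bigr\}\;.
\label{dual}
\end{equation}

Consider now the optimal universal $1\to k$ cloner \cite{wer},
\begin{equation}
\varrho\ \mapsto\ d\,\binom{d+k-1}{k}^{-1}
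S_k\bigl(\varrho\otimes\eins^{\otimes(k-1)}\bigr)S_k\;,
\end{equation}
where $S_k$ projects on the symmetric subspace. Each clone is in the state
$\zeta\varrho+(1-\zeta)\eins/d$, with $\zeta=(k+d)/[k(d+1)]$. Measuring the
$x$th POVM on the $x$th clone gives
\begin{equation}
\Pi^{\rm cl}(\vec a)\propto\Tr_{2,\dots,k}\proj{\Phi_{\vec a}}\;,\qquad
\Phi_{\vec a}=S_k\,(\varphi_{a_1|1}\otimes\dots\otimes\varphi_{a_k|k})\;.
\end{equation}
With $P_{a|x}$ the projector on $\varphi_{a|x}$, the marginals are
\begin{equation}
\Pi^{\rm cl}_{a|x}=F\,A_{a|x}+\frac{1-\zeta}{d}\,(\Tr A_{a|x})
(\eins-P_{a|x})\;,\qquad
F=\frac1k\Bigl(1+\frac{2(k-1)}{d+1}\Bigr)\;.\label{F}
\end{equation}
The efficiency of this scheme is thus the cloning fidelity $F$.

The range of $\Pi^{\rm cl}(\vec a)$ contains all the vectors
$\varphi_{a_x|x}$. To see this, let $\chi$ be in its kernel, so that
$(\bra\chi\otimes\eins)\Phi_{\vec a}=0$. Since $\Phi_{\vec a}$ is
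symmetric, for any vector $\psi$ the product
\begin{equation}
\prod_x\scal{\psi+r\chi}{\varphi_{a_x|x}}
=\scal{(\psi+r\chi)^{\otimes k}}{\Phi_{\vec a}}
\end{equation}
does not depend on the real parameter $r$. Choose $\psi$ orthogonal to none
of the $\varphi_{a_x|x}$. Each factor is then a nonzero polynomial in $r$,
and so must be constant. Hence $\scal{\chi}{\varphi_{a_x|x}}=0$ for all
$x$, as required.

Suppose that the cloner were optimal. Then $(FA_{a|x})$ would lie on the
boundary of $\mathcal D$, with a nonzero supporting functional
$X_{a|x}\ge0$. For an optimal $Z$ in Eq.~(\ref{dual}) we would have
\begin{equation}
\Tr Z=F\sum_{a,x}\Tr[X_{a|x}A_{a|x}]
\le\sum_{a,x}\Tr[X_{a|x}\Pi^{\rm cl}_{a|x}]\le\Tr Z\;.
\end{equation}
By Eq.~(\ref{F}), equality in the first inequality forces each $X_{a|x}$
to be a multiple of $P_{a|x}$. Equality in the second forces
$Z-\sum_xX_{a_x|x}$ to vanish on the range of $\Pi^{\rm cl}(\vec a)$, hence
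on each $\varphi_{a_x|x}$. Comparing two strings that differ only at
position $x'$, we get
\begin{equation}
(X_{b|x'}-X_{b'|x'})\ket{\varphi_{a|x}}=0\qquad
\mbox{for all }a,b,b'\mbox{ and }x\ne x'\;.
\end{equation}
The vectors $\varphi_{a|x}$ span $\mathbb C^d$, so $X_{b|x'}$ does not
depend on $b$. It is therefore a multiple of two different rank-one
projectors, and must vanish. This holds for every $x'$, a contradiction.
We conclude that
\begin{equation}
\eta>F
\end{equation}
for every set of rank-one POVMs, which is statement i).

\section*{Hyperbolic polynomials and joint measurement in dimension $d$}
Suppose that the efficiencies $\eta_x$ are not attainable. By separation
from $\mathcal D$ and Eq.~(\ref{dual}), there are $X_{a|x}\ge0$ and
$Z\ge\sum_xX_{a_x|x}$ such that
$\Tr Z<\sum_{a,x}\eta_x\Tr[X_{a|x}A_{a|x}]$. For each pair $(a,x)$ put
$v=X\varphi/\bra\varphi X\ket\varphi^{1/2}$, or $v=0$ if the denominator
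vanishes. Then $|\scal\varphi v|^2=\Tr[XA]$, and $\proj v\le X$ by the
Cauchy--Schwarz inequality. To prove that the $\eta_x$ are attainable, it
is therefore enough to show that
\begin{equation}
Z\ge\sum_x\proj{v_{a_x|x}}\qquad\mbox{for all }\vec a\label{wit}
\end{equation}
always implies
\begin{equation}
\Tr Z\ge\sum_x\eta_x\,y_x\;,\qquad
y_x\equiv\sum_a|\scal{\varphi_{a|x}}{v_{a|x}}|^2\;.\label{goal}
\end{equation}
We shall relax Eq.~(\ref{wit}) to a condition that is convex and unitarily
invariant, and then average over the unitary group.

Consider the real vector space of triples $\omega=(Z,L,c)$, where $Z$ is a
Hermitian $d\times d$ matrix, $L=(L_1,\dots,L_k)$ are complex $d\times d$
matrices, and $c\in\mathbb R^k$. Define
\begin{equation}
h(Z,L,c)=\prod_{x=1}^k\Bigl(c_x-\frac{\partial}{\partial z_x}\Bigr)
\det\Bigl(Z+\sum_xz_xL_xL_x^\dag\Bigr)\bigg|_{z=0}\;.\label{h}
\end{equation}
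This is a real polynomial in $\omega$. A term with $j$ derivatives has
degrees $k-j$ in $c$, $d-j$ in $Z$ and $2j$ in $L$, so $h$ is homogeneous
of degree $d+k$. At the point $e=(\eins,0,(1,\dots,1))$ one has $h(e)=1$.

The polynomial $h$ is a form of the mixed characteristic polynomial of
Marcus, Spielman and Srivastava \cite{mss}. The next two properties are
essentially theirs, and we include the short proofs.

First, $h$ is an average of determinants. If
$L_xL_x^\dag=\sum_ap_{a|x}\proj{w_{a|x}}$, where $p_{\cdot|x}$ are
probability distributions, and if all $c_x>0$, then
\begin{equation}
h(Z,L,c)=\sum_{\vec a}\Bigl(\prod_xc_x\,p_{a_x|x}\Bigr)
\det\Bigl(Z-\sum_x\frac{\proj{w_{a_x|x}}}{c_x}\Bigr)\;.\label{avdet}
\end{equation}
Indeed, Eq.~(\ref{h}) is affine in each matrix $L_xL_x^\dag$, so it suffices
to treat the case where these have rank at most one. The determinant is
then affine in each $z_x$, and an affine function $f$ obeys
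$cf(0)-f'(0)=cf(-1/c)$.

Second, for every $\omega$ the polynomial $s\mapsto h(\omega+se)$ has only
real zeros. Fix $s$ with ${\rm Im}\,s>0$. The polynomial
$\det(Z+s\eins+\sum_xz_xL_xL_x^\dag)$ has no zero in the region where all
${\rm Im}\,z_x\ge0$, because there the matrix has positive definite
imaginary part. Now let $f$ be any polynomial without zeros in this region.
With the other variables fixed in the region, its zeros $r_i$ in the
variable $z_x$ lie in the open lower half-plane. Hence
\begin{equation}
\frac{(c_x+s-\partial_{z_x})f}{f}=c_x+s-\sum_i\frac1{z_x-r_i}
\end{equation}
has positive imaginary part, and $(c_x+s-\partial_{z_x})f$ has no zero in
the region either. Applying this $k$ times and setting $z=0$ gives
$h(\omega+se)\ne0$. Complex conjugation covers ${\rm Im}\,s<0$.

A real homogeneous polynomial with $h(e)\neq0$ and with this second
property is called hyperbolic. G\aa rding's theorem \cite{gar} states that
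for any such polynomial the set
\begin{equation}
\mathcal C=\{\omega:\ h(\omega+se)\ne0\ \mbox{ for all }s>0\}
\end{equation}
is a closed convex cone. This theorem was applied to mixed characteristic
polynomials by Br\"and\'en \cite{bra}, to bound their zeros from above. The
point of Eq.~(\ref{h}) is that the square roots $L_x$ are themselves
variables, so that $\mathcal C$ is convex jointly in $Z$, $L$ and $c$.
Both $h$ and $e$, and hence $\mathcal C$, are invariant under permutations
of the index $x$, and under
\begin{equation}
(Z,L_x,c_x)\mapsto(UZU^\dag,\,UL_xU^\dag,\,c_x)\;,\qquad U\mbox{ unitary}\;.
\label{cov}
\end{equation}

We now turn a solution of Eq.~(\ref{wit}) into a point of $\mathcal C$. Let
\begin{equation}
p_{a|x}=\frac{|\scal{\varphi_{a|x}}{v_{a|x}}|^2}{y_x}\;,\qquad
B_x=\Bigl(\sum_ap_{a|x}\proj{v_{a|x}}\Bigr)^{1/2}\;,
\end{equation}
with $p_{\cdot|x}$ an arbitrary distribution if $y_x=0$. Every $v_{a|x}$
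with $p_{a|x}>0$ lies in the support of $B_x$. Taking $B_x^{-1}$ on this
support, the Cauchy--Schwarz inequality gives
\begin{align}
\sqrt{y_x}&=\sum_a\sqrt{p_{a|x}}\;|\scal{\varphi_{a|x}}{v_{a|x}}|\nonumber\\
&\le\Bigl(\sum_a\bra{\varphi_{a|x}}B_x\ket{\varphi_{a|x}}\Bigr)^{1/2}
\Bigl(\sum_ap_{a|x}\bra{v_{a|x}}B_x^{-1}\ket{v_{a|x}}\Bigr)^{1/2}
=\Tr B_x\;,
\end{align}
where we used $\sum_a\proj{\varphi_{a|x}}=\eins$. We can thus choose
$\theta_x\in[0,1]$ with $\theta_x\Tr B_x=\sqrt{y_x}$. For arbitrary
$\tau_x\ge0$, let $\omega=(Z,L,c)$ with $L_x=\tau_x\theta_xB_x$ and
$c_x=\tau_x^2$. By Eq.~(\ref{avdet}), for $s>0$ the value $h(\omega+se)$
is a positive multiple of an average of the determinants of
\begin{equation}
Z+s\eins-\sum_x\frac{\theta_x^2\tau_x^2}{\tau_x^2+s}\,\proj{v_{a_x|x}}\;.
\end{equation}
These matrices are positive definite by Eq.~(\ref{wit}), so
$\omega\in\mathcal C$. Averaging over the transformations (\ref{cov}) and
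writing $T=\Tr Z\ge0$, we obtain
\begin{equation}
\Bigl(\frac Td\,\eins,\ \Bigl(\frac{\tau_x\sqrt{y_x}}{d}\,\eins\Bigr)_x,\
(\tau_x^2)_x\Bigr)\in\mathcal C\;.\label{twirl}
\end{equation}

On such points $h$ can be evaluated explicitly. For $y_x\geq0$ put
\begin{equation}
\mu_y(t)=\prod_x\Bigl(1-\frac{y_x}d\,\partial_t\Bigr)t^d\;.
\end{equation}
Each factor preserves reality of the zeros, and we call the largest zero
$\lambda(y)$. For $r>0$ one has $\mu_{ry}(rt)=r^d\mu_y(t)$, so that
$\lambda(r,\dots,r)=r\lambda_{k,d}$. At a point
$\omega=(\frac Td\eins,(\frac{\ell_x}d\eins)_x,(c,\dots,c))$, with real
$\ell_x$ and $c>0$, Eq.~(\ref{h}) gives
\begin{equation}
h(\omega+se)=d^{-d}(c+s)^{k-d}\,
\mu_{(\ell_1^2,\dots,\ell_k^2)}\bigl((c+s)(T+ds)\bigr)\;.
\end{equation}
As $s$ runs over $(0,\infty)$, the argument of $\mu$ runs over
$(cT,\infty)$. Therefore
\begin{equation}
\omega\in\mathcal C\quad\Longrightarrow\quad
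cT\ge\lambda(\ell_1^2,\dots,\ell_k^2)\;.\label{scalar}
\end{equation}

Choose $\tau_x=\sqrt{y_x}$ in Eq.~(\ref{twirl}), and average over the
permutations of $x$. The result is a point of $\mathcal C$ with
$\ell_x=c=\bar y\equiv\frac1k\sum_xy_x$. If $\bar y=0$,
Eq.~(\ref{goal}) is trivial. Otherwise Eq.~(\ref{scalar}) gives
$\bar y\,T\ge\bar y^2\lambda_{k,d}$, namely
\begin{equation}
\Tr Z\ge\frac{\lambda_{k,d}}k\sum_xy_x\;.
\end{equation}
This is Eq.~(\ref{goal}) with $\eta_x=\lambda_{k,d}/k$, and statement ii)
is proved.

The choice $\tau_x=1$ gives instead $\Tr Z\ge\lambda(y)$. Unequal
efficiencies are thus attainable, for any $k$ POVMs in dimension $d$,
whenever
\begin{equation}
\sum_x\eta_xy_x\le\lambda(y)\qquad\mbox{for all }y_1,\dots,y_k\ge0\;.
\end{equation}

Let us compare Eq.~(\ref{main1}) with cloning. Expanding $\mu_{(1,\dots,1)}$
shows that $d\lambda_{k,d}$ is the largest zero of the Laguerre polynomial
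$L_m^{(\alpha)}$, with $m=\min(k,d)$ and $\alpha=|k-d|$. By the three-term
recurrence \cite{sz}, it is the largest eigenvalue of the tridiagonal matrix
with diagonal entries $2i+\alpha+1$ ($0\le i<m$) and off-diagonal entries
$\sqrt{i(i+\alpha)}$ ($1\le i<m$).

For fixed $k$ and large $d$ this matrix is $d\,\eins+\sqrt d\,J+O(1)$, where
$J$ has zero diagonal and off-diagonal entries $\sqrt i$. The largest
eigenvalue of $J$ is the largest zero $\gamma_k$ of the Hermite polynomial
${\rm He}_k$, which grows as $2\sqrt k$. Hence
\begin{equation}
\frac{\lambda_{k,d}}k=\frac1k\Bigl(1+\frac{\gamma_k}{\sqrt d}
+O(d^{-1})\Bigr)\;,
\end{equation}
whereas the cloner exceeds the trivial value $1/k$ only by $O(d^{-1})$.

When $k,d\to\infty$ with $k/d\to\beta\in(0,\infty)$, one has
$\lambda_{k,d}\to(1+\sqrt\beta)^2$. The row sums give the upper estimate,
and a constant vector on the last $\lfloor\sqrt m\rfloor$ indices gives the
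lower one. Since $kF\to1+2\beta$, Eq.~(\ref{main1}) improves on cloning for
$\beta<4$. For $\beta>4$ statement i) is the stronger one.

As an example, take $k$ nondegenerate observables in dimension $8$. The
second row below quotes the numerical bounds for eight outcomes from the
hierarchy in Ref.~\cite{df}.
\begin{center}
\begin{tabular}{lcccc}
\hline
 & $k=3$ & $k=4$ & $k=5$ & $k=6$\\ \hline
universal cloning, Eq.~(\ref{F}) & 0.4815 & 0.4167 & 0.3778 & 0.3519\\
sums of squares \cite{df} & 0.5496 & 0.4775 & 0.4150 & 0.3810\\
Eq.~(\ref{main1}) & 0.5501 & 0.4797 & 0.4339 & 0.4013\\ \hline
\end{tabular}
\end{center}

\section*{Joint measurement of three observables in arbitrary dimension}
We now take three POVMs with $n$ outcomes on any Hilbert space
$\mathcal H$, with no restriction on the rank of their elements.

It suffices to treat projective ones. Indeed, on
$\mathcal H\otimes\mathbb C^{n+1}$ the isometry
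$\psi\otimes\ket0\mapsto\sum_{a=1}^nA_{a|x}^{1/2}\psi\otimes\ket a$ has
orthogonal domain and range, so it extends to a unitary $U_x$. Applying
$U_x$ and reading the ancilla, with the result $0$ counted as $1$, is a
projective measurement with $n$ outcomes. Its compression to
$\mathcal H\otimes\ket0$ is $A_{a|x}$. This subspace is the same for all
$x$, and compression preserves Eq.~(\ref{eff}).

Call the three families of projectors $P_a$, $Q_b$, $R_c$, and put
$\epsilon=1/n$, $\lambda=\lambda_{3,n}$ and $u=\lambda-1$. The definition of
$\lambda_{3,n}$ gives
\begin{equation}
u^3=3\epsilon u+2\epsilon^2\;.\label{cubic}
\end{equation}
The largest solution is
$u=2\sqrt\epsilon\cos(\frac13\arccos\sqrt\epsilon)$, as in
Eq.~(\ref{main2}). In particular
$\kappa\equiv\lambda(u^2-\epsilon)$ is positive.

As in Refs.~\cite{dfk,des26}, the joint POVM will be a polynomial in the
projectors. Here one observable is treated differently from the others.
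Apart from a positive remainder, the scheme is a weak joint measurement of
$P$ and $Q$ followed by a sharp measurement of $R$. Introduce the
polynomials
\begin{align}
q(\xi)&=\xi^2-\epsilon\;,& K_0(\xi)&=q(\xi)+\lambda(\xi+u)\;,\nonumber\\
K(\xi)&=K_0(\xi)-\frac{(1+\xi)\,q(\xi)}{2\lambda}\;,&
W(\xi)&=K_0(\xi)^2-(1+\xi)(\xi+u)\,q(\xi)\;.
\end{align}
Both $K$ and $W$ are cubic. In $W$ the quartic terms cancel, and the
coefficient of $\xi^3$ is $\lambda$. Substituting the definition of $K_0$,
one finds
\begin{align}
W-K^2&=\frac{(1+\xi)(4\lambda-1-\xi)}{4\lambda^2}\;q^2\;,\label{pos}\\
(u-\xi)K_0&=\kappa-(1+\xi)\,q\;.\label{res}
\end{align}
Since $\lambda>1$, Eq.~(\ref{pos}) shows that $W\ge K^2$ on $[-1,1]$. This
interval contains the spectrum of $Y_{ab}=P_a+Q_b-\eins$. The operators
\begin{equation}
\Pi(a,b,c)=\frac{\lambda\epsilon^2}{3\kappa^2}
\Bigl[K(Y_{ab})\,R_c\,K(Y_{ab})
+\epsilon\bigl(W(Y_{ab})-K(Y_{ab})^2\bigr)\Bigr]\label{povm}
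\end{equation}
are therefore positive. We show that they form a POVM with efficiency
$\lambda/3$.

Write an arbitrary cubic polynomial as
$f(\xi)=f_0+(1+\xi)(f_1+f_2\xi+f_3\xi^2)$. Since $P_a$ and $Q_b$ are
projectors,
\begin{equation}
f(Y_{ab})=f_0\eins+f_1(P_a+Q_b)+f_2(P_aQ_b+Q_bP_a)
+f_3(P_aQ_bP_a+Q_bP_aQ_b)\;.
\end{equation}
Summing over $b$, and then over $a$, gives
\begin{align}
\epsilon\sum_bf(Y_{ab})&=(f_0+\epsilon f_1)\eins
+(f_1+2\epsilon f_2+\epsilon f_3)P_a+\epsilon f_3\sum_bQ_bP_aQ_b\;,
\label{one}\\
\epsilon^2\sum_{a,b}f(Y_{ab})&=
(f_0+2\epsilon f_1+2\epsilon^2f_2+2\epsilon^2f_3)\eins=\av f\,\eins\;,
\label{two}
\end{align}
where, for a polynomial of any degree, we define
\begin{equation}
\av f=(1-2\epsilon)f(-1)+\epsilon f(\sqrt\epsilon)
+\epsilon f(-\sqrt\epsilon)\;.
\end{equation}

At the three points $-1,\pm\sqrt\epsilon$ the product $(1+\xi)q$ vanishes.
There we have $K=K_0$, $W=K_0^2$ and, by Eq.~(\ref{res}),
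$(u-\xi)K_0=\kappa$. The values are $K_0(-1)=u^2-\epsilon$ and
$K_0(\pm\sqrt\epsilon)=\lambda(u\pm\sqrt\epsilon)$. Moreover,
Eq.~(\ref{cubic}) implies
\begin{equation}
u(u^2-\epsilon)=2\epsilon(u+\epsilon)\;,\qquad
(u^2-\epsilon)^2=\epsilon(u^2+2\epsilon u+\epsilon)\;.
\end{equation}
It follows that
\begin{align}
\av K&=u^2-\epsilon+2\epsilon(u+\epsilon)=\kappa\;,\label{m1}\\
\av{(1+\xi)W}&=2\epsilon\lambda^2(u^2+2\epsilon u+\epsilon)=2\kappa^2\;,
\label{m2}\\
\lambda\av W&=\av{(1+\xi)W}+\av{(u-\xi)W}=2\kappa^2+\kappa\av K=3\kappa^2\;.
\label{m3}
\end{align}
The sum over $c$ of the bracket in Eq.~(\ref{povm}) is $W(Y_{ab})$.
Eqs.~(\ref{two}) and (\ref{m3}) then give
$\sum_{a,b,c}\Pi(a,b,c)=\eins$.

For the third marginal, Eqs.~(\ref{two}) and (\ref{m1}) give
$\epsilon^2\sum_{a,b}K(Y_{ab})=\kappa\eins$. Consequently
\begin{equation}
\epsilon^2\sum_{a,b}K(Y_{ab})R_cK(Y_{ab})-\kappa^2R_c
=\epsilon^2\sum_{a,b}\bigl(K(Y_{ab})-\kappa\bigr)R_c
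\bigl(K(Y_{ab})-\kappa\bigr)\ge0\;.
\end{equation}
The remaining term in Eq.~(\ref{povm}) is positive, so
$\sum_{a,b}\Pi(a,b,c)\ge\frac\lambda3R_c$.

For the first marginal we apply Eq.~(\ref{one}) to $f=W$. Here
$f_3=\lambda>0$, and
\begin{equation}
f_0+\epsilon f_1=(1-\epsilon)W(-1)+\epsilon W(0)\ge0\;.
\end{equation}
We may therefore use $\eins\ge P_a$ together with the pinching inequality
\begin{equation}
\sum_bQ_bP_aQ_b-\epsilon P_a=\sum_b(Q_b-\epsilon)P_a(Q_b-\epsilon)\ge0\;.
\end{equation}
With Eq.~(\ref{m2}), this yields
\begin{align}
\epsilon\sum_bW(Y_{ab})&\ge
\bigl[f_0+(1+\epsilon)f_1+2\epsilon f_2+\epsilon(1+\epsilon)f_3\bigr]P_a
\nonumber\\
&=\frac{\av{(1+\xi)W}}{2\epsilon}\,P_a=\frac{\kappa^2}{\epsilon}\,P_a\;.
\end{align}
Hence $\sum_{b,c}\Pi(a,b,c)\ge\frac\lambda3P_a$. The same holds for $Q_b$
by symmetry, and Eq.~(\ref{main2}) is proved.

Whenever a real Hadamard matrix of order $n$ exists, for instance for
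$n=2^j$, the Hadamard--Clifford construction of Ref.~\cite{df} provides
three projective $n$-outcome measurements in finite dimension with
$\|P_a+Q_b+R_c\|=\lambda_{3,n}$ for all $a,b,c$. For these, any joint
measurement of efficiency $\eta$ obeys
\begin{equation}
3\eta\Tr\eins\le\sum_{a,b,c}\Tr\bigl[\Pi(a,b,c)(P_a+Q_b+R_c)\bigr]
\le\lambda_{3,n}\Tr\eins\;.
\end{equation}
Let $\eta_3(n)$ be the infimum of $\eta$ over all triples of $n$-outcome
POVMs in all dimensions. We have obtained
\begin{equation}
\eta_3(n)=\frac{\lambda_{3,n}}3\qquad
\mbox{for every order $n\geq2$ of a real Hadamard matrix}\;,
\end{equation}
which completes statement iii).

For other $n$, adding null outcomes gives
$\lambda_{3,n}/3\le\eta_3(n)\le\lambda_{3,n'}/3$ for any Hadamard order
$n'\le n$. Paley's construction \cite{pal} gives the orders $p+1$ for all
primes $p\equiv3\pmod4$. By the prime number theorem for arithmetic
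progressions we can then take $n'/n\to1$, so that along all integers
\begin{equation}
\eta_3(n)=\frac13+\frac{1+o(1)}{\sqrt{3n}}\;.
\end{equation}

For $n=2$ an extremal triple is the one studied in Ref.~\cite{ds}, namely
the three spin components. Cloning gives $7/9$, while the optimum
$\frac12(1+1/\sqrt3)$ is attained by the well-known POVM
$\frac18(\eins+\vec m\cdot\vec\sigma/\sqrt3)$, $m_\alpha=\pm1$ \cite{bus}.
(The factor $1/\sqrt3$ is needed for positivity, and is missing from the
ideal POVM quoted in Ref.~\cite{ds}.) For $n=4$ an extremal triple consists
of rank-two projectors in dimension $8$ \cite{df}. There the universal
cloner gives $\zeta+(1-\zeta)/4=5/9$, against the optimum
$\frac13(1+\cos\frac\pi9)\simeq0.647$.

\section*{Conclusions}
The failure of universal cloning found in Ref.~\cite{ds} for three spin
components occurs, in terms of efficiency, for every set of nondegenerate
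observables. A measurement adapted to the observables always reaches
$\lambda_{k,d}/k$ in dimension $d$. For three observables with $n$ outcomes,
the explicit POVM (\ref{povm}) reaches $\lambda_{3,n}/3$ in every dimension,
and no better guarantee exists when $n$ is a Hadamard order.

The bound (\ref{main1}) is not tight in general, as the comparison with
cloning at large $k$ shows. The noise POVM in Eq.~(\ref{eff}) is
unrestricted, so our results do not determine the thresholds for white
noise. The bound conjectured in Ref.~\cite{df} remains open in general for
$k\ge4$ observables with $n\ge3$ outcomes in dimension larger than $n$.

\end{document}
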